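\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ts}{{\tilde s}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tih}{{\tilde h}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Constant curvature pencils on orbit spaces]
{Constant curvature pencils of metrics, framed curves and a curved Saito construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Strachan found a conformal factor which turns the flat pencil on the orbit space of a
Coxeter group into a pencil whose first metric has constant curvature and whose second metric is
still flat. We drop both the conformal ansatz and the flatness. For every pair of curvatures a
rational pencil is given in closed form, and all constant curvature pencils near the origin of the
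orbit space are classified. In rank $n$ they correspond bijectively to framed curves, and so to
$n(n+1)/2$ holomorphic functions of one variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbit space $M=\C^n/W$ of a finite irreducible Coxeter group carries two compatible flat
metrics. The first, $g$, is induced by the Euclidean metric and is singular along the
discriminant. The second, $\tg$, was discovered by Saito \cite{saito} and is regular everywhere.
Dubrovin \cite{D1,D2} obtained the Frobenius structure of $M$ from this pair.

David and Strachan \cite[Theorem 2]{DS} showed that the Euclidean metric may be replaced by a
metric of constant curvature $s\neq0$: for a suitable function $\Omega$, the metric
$h=\Omega^2g$ has curvature $s$, while $\tih=\Omega^2\tg$ is flat and compatible with $h$. This is
one solution of the following problem. \emph{Given a $W$-invariant metric $h$ of constant
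curvature $s$, find all metrics $\tih$ of constant curvature $\ts$ which are compatible with $h$
and regular at the origin of $M$.} Here the problem is solved for all $W$ of rank $n\geq2$ and all
$(s,\ts)\in\C^2$, with no conformality or homogeneity assumption.

Section \ref{explicit} gives, for each $(s,\ts)$, a pencil which is rational on $M$ and which
reduces to that of \cite{DS} when $\ts=0$. The same formula works locally on a large class of
Frobenius manifolds. In Section \ref{curves} we attach to an arbitrary solution a curve in $M$
with a frame along it, and in Section \ref{recon} we prove that each framed curve comes from
exactly one solution. The resulting classification is Theorem \ref{main} in Section \ref{final}:
the solutions depend on $n(n+1)/2$ functions of one variable, and the pencil of \cite{DS}
corresponds to a straight line.

The conformal factor of \cite{DS} is closely related to the inversion symmetry of the WDVV
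equations, whose action on Hamiltonian structures and flows has since been described by reciprocal
transformations \cite{LXZ,MS}. Non-conformal changes of metric which preserve flatness are provided
by generalized Legendre transformations \cite{SS,BFKPS}. The closest general results are those of
Ferapontov \cite{F} and Mokhov \cite{M2}: near a point where $h^*\tih$ has distinct eigenvalues,
constant curvature pencils are governed by an integrable system whose solutions depend on $n^2$
functions of one variable. Special families which extend across collisions of eigenvalues are
studied in \cite{BKM2}. At the origin of $M$ the operator $h^*\tih$ vanishes altogether, and we know
of no earlier classification at this point, even for $s=\ts=0$.

We first fix notation and state the known facts to be used.

\subsection{Pencils of constant curvature}

All objects are holomorphic. A metric $k$ has Levi-Civita connection $\nabla^k$ and inverse $k^*$,
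and $k^*$ is allowed to degenerate along a hypersurface. For functions $f,f'$ put
\[
\Gamma_k(f,f'):=\nabla^k_{k^*df}\,df' .
\]
In coordinates $t^i$, the components of the $1$-forms $\Gamma_k(t^i,t^j)$ are the contravariant
Christoffel symbols, and
\begin{equation}\label{trace}
\sum_j\Gamma_k(t^i,t^j)(\partial_j)=\tfrac12\,k^*\big(dt^i,d\log\det(k^{ab})\big).
\end{equation}
Multiplying $k^*$ by a constant multiplies $\Gamma_k$ and the sectional curvature by the same
constant.

For a pair $(h,\tih)$ write $h_\lambda^*:=h^*+\lambda\tih^*$. The pair is \emph{almost compatible} if
\begin{equation}\label{almost}
\Gamma_{h_\lambda}=\Gamma_h+\lambda\Gamma_{\tih}
\end{equation}
for all $\lambda$. This holds if and only if the Nijenhuis tensor of $h^*\tih$ vanishes \cite{M1}.
The pair is \emph{compatible} if in addition the curvature components $R^{ij}_{kl}$ obey the same
linear rule. A \emph{pencil of type $(s,\ts)$} is a compatible pair with constant curvatures $s$
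and $\ts$. Equivalently \cite{M2}, it is an almost compatible pair for which $h_\lambda$ has constant
curvature
\[
\sigma:=s+\lambda\ts
\]
for all $\lambda$.

We shall also use Cartan's theorem: a linear isometry between tangent spaces of two manifolds of
the same constant curvature is the differential of a unique germ of isometry. This germ is
obtained from the exponential maps, so it depends holomorphically on parameters.

\subsection{The orbit space}\label{orbit}

Let $W$ be a finite irreducible Coxeter group of rank $n\geq2$, acting on $V=\C^n$ and preserving
$r:=x\cdot x$. Basic invariants of degrees $d_1>d_2\geq\dots\geq d_n=2$, with $t^n=r$, define the
quotient map $\pi=(t^1,\dots,t^n):V\to M=\C^n$. Put
\[
e=\frac{\partial}{\partial t^1},\qquad
E=\sum_i d_it^i\frac{\partial}{\partial t^i}=\sum_a x^a\frac{\partial}{\partial x^a}.
\]
The Euclidean metric induces a polynomial tensor $g^*$ on $M$ with $g^*(0)=0$. The discriminant
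$\Delta=\det(g^{ij})$ has weighted degree $nd_1$. We have $\Delta\circ\pi=J^2$, where the Jacobian $J$
of $\pi$ is a product of linear forms, one for each mirror.

By \cite{saito,D1,D2} the $t^i$ can be chosen so that
\begin{equation}\label{shift}
g^*(t+\lambda e)=g^*(t)+\lambda\tg^*,
\end{equation}
with $\tg^*$ constant and non-degenerate. The pair $(g,\tg)$ is a pencil of type $(0,0)$. The
operator $K=g^*\tg$ is multiplication by $E/d_1$ for the Frobenius product, and at a generic point
its eigenvalues are distinct and form a coordinate system.

For any $\sigma\in\C$, zero included, the form $dX\cdot dX+\sigma\,d\rho^2$ restricts to a metric of
constant curvature $\sigma$ on the quadric
\[
Q_\sigma=\{(X,\rho)\in V\times\C:\ X\cdot X+\sigma\rho^2=2\rho\}.
\]
In the coordinates $X$ near the origin, the inverse of this metric is $\delta^{ab}-\sigma X^aX^b$. We
therefore define, on $V$ and on $M$,
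\[
k_\sigma^*:=g^*-\sigma E\otimes E,\qquad\text{so that}\qquad \det(k_\sigma^{ij})=(1-\sigma r)\Delta .
\]
By Schur's lemma and Cartan's theorem, every germ at $0\in V$ of a $W$-invariant metric of constant
curvature $s$ is equivariantly isometric to $k_s$. Our problem is thus to describe the following set.

\begin{defn}
$\cP(s,\ts)$ is the set of germs at $0\in M$ of holomorphic metrics $\tih$, non-degenerate at $0$,
such that $(k_s,\tih)$ is a pencil of type $(s,\ts)$ off the discriminant.
\end{defn}

\begin{lem}\label{gamma}
If $f,f'$ are holomorphic on an open subset of $M$, then $\Gamma_{k_\sigma}(f,f')$ is holomorphic on
that subset, and polynomial in $\sigma$.
\end{lem}

\begin{proof}
On $V$ the linear coordinates satisfy $\nabla^{k_\sigma}dx^a=-\sigma x^ak_\sigma$. Hence
\[
\Gamma_{k_\sigma}(t^i,t^j)=\sum_a(k_\sigma^*dt^i)\Big(\frac{\partial t^j}{\partial x^a}\Big)dx^a
-\sigma E(t^j)\,dt^i .
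\]
This is an invariant polynomial $1$-form on $V$, so by Solomon's theorem \cite{Sol} it is a
polynomial $1$-form on $M$. The general case follows from the Leibniz rule.
\end{proof}

\section{A curved Saito construction}\label{explicit}

The conformal factor of \cite{DS} is built from the quadratic form $r$ of the metric $g$. To curve
the second metric we also use the quadratic form $q:=\frac12\tg_{ij}t^it^j$ of $\tg$. These functions
satisfy
\begin{equation}\label{rq}
\begin{gathered}
\nabla^gdr=2g,\qquad g^*(dr,dr)=4r,\qquad \nabla^{\tg}dr=0,\qquad \tg^*(dr,dr)=0,\\
\nabla^{\tg}dq=\tg,\qquad \tg^*(dq,dq)=2q,\qquad \tg^*(dq,dr)=r .
\end{gathered}
\end{equation}
The fourth identity follows from the second and (\ref{shift}); the others are immediate. Define
\[
w:=\tfrac12g^*(dr,dq)-q,\qquad G:=g^*(dq,dq),\qquad A:=\nabla^g(g^*dq)\in\mathrm{End}(TM).
\]
All three are polynomial on $M$. Indeed $w=(d_1+1)q$, and $dt^i\circ A=\Gamma_g(t^i,q)$.

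\begin{thm}\label{closed}
For $(s,\ts)\in\C^2$ let
\begin{equation}\label{B}
\Xi=(2-\ts w)(2+\ts q)+sr+\tfrac14\ts^2rG,\qquad
B=\frac{(4-2\ts w)\,\Id+\ts\,rA}{\Xi}.
\end{equation}
Then the rational metrics $h=g(B\cdot,B\cdot)$ and $\tih=\tg(B\cdot,B\cdot)$ on $M$ have the
following properties.
\begin{enumerate}
\item They form a pencil of type $(s,\ts)$, and $h^*\tih=g^*\tg$.
\item The metric $\tih$ is regular at $0\in M$, and the lift of $h$ is regular at $0\in V$.
\item If $\ts=0$ then $B=(1+sr/4)^{-1}\Id$, and $(h,\tih)$ is the pencil of \cite{DS}.
\end{enumerate}
\end{thm}

\begin{proof}
The lift of $A$ to $V$ is the Hessian matrix of $q$, and $B=\Id$ at the origin. This gives (2), and
(3) is clear. The proof of (1) uses only (\ref{rq}) and the fact that $(g,\tg)$ is a flat pencil.

By (\ref{almost}) and (\ref{rq}),
\begin{equation}\label{hess}
\nabla^{g_\lambda}(g_\lambda^*dq)=A+\lambda\,\Id,\qquad
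\nabla^{g_\lambda}(g_\lambda^*dr)=2\,\Id,\qquad g_\lambda^*(dr,dr)=4r .
\end{equation}
The first identity shows that $A$ is self-adjoint for every $g_\lambda$, hence for $g$ and $\tg$.
So $A$ and $B$ commute with $K$, and $h^*\tih=B^{-1}KB=K$. In particular $(h,\tih)$ is almost
compatible. It remains to find the curvature of $h_\lambda=g_\lambda(B\cdot,B\cdot)$, which we do by
mapping it isometrically to $Q_\sigma$.

Fix $\lambda$. By the last two identities in (\ref{hess}), $g_\lambda$ has local orthonormal flat
coordinates $y$ with $y\cdot y=r$. Put $\zeta=\partial q/\partial y-\lambda y$, so that $d\zeta=A\,dy$.
From (\ref{rq}) we get
\begin{equation}\label{products}
\begin{aligned}
y\cdot\zeta&=q+w-\tfrac12\lambda r,&\qquad \zeta\cdot\zeta&=G-2\lambda w,\\
\zeta\cdot dy&=dq-\tfrac12\lambda\,dr,& y\cdot d\zeta&=dw .
\end{aligned}
\end{equation}
Write $B=\alpha\,\Id+\beta A$ with $\alpha=(4-2\ts w)/\Xi$ and $\beta=\ts r/\Xi$, and set
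$\rho=2r/\Xi$ and $N=2\alpha q+\beta G$. These definitions give
\begin{equation}\label{three}
\alpha r+2\beta w=2\rho,\qquad \beta=\tfrac12\ts\rho,\qquad 2\alpha+\tfrac12\ts N=2-s\rho .
\end{equation}
Now let
\begin{equation}\label{X}
X=\alpha y+\beta\zeta,\qquad\text{so that}\qquad dX=B\,dy+y\,d\alpha+\zeta\,d\beta .
\end{equation}
Expanding by means of (\ref{products}),
\begin{align*}
X\cdot X&=(\alpha-\lambda\beta)(\alpha r+2\beta w)+\beta N,\\
dX\cdot dX&=h_\lambda+(d\alpha-\lambda\,d\beta)\,d(\alpha r+2\beta w)+d\beta\,dN .
\end{align*}
By (\ref{three}) the right-hand sides are $\rho(2-\sigma\rho)$ and $h_\lambda-\sigma\,d\rho^2$.
Thus $(X,\rho)$ takes values in $Q_\sigma$ and pulls its metric back to $h_\lambda$. Hence $h_\lambda$
has constant curvature $\sigma$ wherever it is non-degenerate.
\end{proof}

The formula is not confined to orbit spaces.

\begin{prop}\label{frob}
Let $(g,\tg)$ be the flat pencil of a Frobenius manifold, semisimple or not, with unit $e$ and Euler
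field $E$. Suppose that the charge $d$ is not $1$ and that $\tg(e,e)=0$. Near any point where $g^*$ is
non-degenerate there are functions $r,q$ satisfying (\ref{rq}), and (\ref{B}) defines a pencil of
type $(s,\ts)$ wherever $B$ is finite and invertible.
\end{prop}

\begin{proof}
One has $\nabla^gE=\frac{1-d}{2}\Id$ and $g(E)=\tg(e)$ \cite{D3}. Put $r=4(1-d)^{-2}g(E,E)$. Then
$dr=\frac4{1-d}\,g(E)=\frac4{1-d}\,\tg(e)$, which gives the first line of (\ref{rq}). As $r$ is a
non-constant $\tg$-affine function, we may take it as one of the flat coordinates $t^i$ of $\tg$.
Then $q=\frac12\tg_{ij}t^it^j$ satisfies the second line, and the proof of Theorem \ref{closed}(1)
applies.
\end{proof}

At a given point $B$ is invertible for small $(s,\ts)$, and multiplying both metrics by a constant
then produces every type.

\medskip

\textbf{Remark:} The map $\zeta$ is a Combescure transform of $y$, and (\ref{X}) has the shape of a
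vectorial Ribaucour transformation \cite{DFT}. What matters here is that a single $B$ serves for all
$\lambda$. When $s\neq0$, a pencil of type $(s,\ts)$ can also be obtained from that of \cite{DS} by
adding $(\ts/s)h^*$ to $\tih^*$. This device fails for $s=0\neq\ts$; see Theorem \ref{main}(4).

\section{Compatible metrics and framed curves}\label{curves}

In this Section we fix $\tih\in\cP(s,\ts)$ and write $h_\lambda^*=k_s^*+\lambda\tih^*$. The
differential $d$ is always taken at fixed $\lambda$. We first show that for small $\lambda$ the metric
$h_\lambda$ is again the quotient of a space form by $W$.

\begin{prop}\label{normal}
There is a unique holomorphic germ $\Phi:(M\times\C,0)\to(M,0)$, written $\Phi_\lambda(t)$, such that
$\Phi_0=\mathrm{id}$ and
\begin{equation}\label{push}
h_\lambda^*(d\Phi^i_\lambda,d\Phi^j_\lambda)=k_\sigma^{ij}\circ\Phi_\lambda .
\end{equation}
\end{prop}

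\begin{proof}
Let $U\subset V$ be a $W$-invariant ball about $0$, so small that $|sr|<1$ on $U$ and $\tih$ is
regular on $\pi(U)$. Let $U^\circ$ be the set of points of $U$ lying on at most one mirror. Its
complement has complex codimension two, so $U^\circ$ is connected and simply connected.

\emph{Step 1: a double cover.} Let $P(t,\lambda)=\det(h_\lambda^{ij})$. By (\ref{almost}) and Lemma
\ref{gamma} the forms $\Gamma_{h_\lambda}(t^i,t^j)$ are holomorphic. By (\ref{trace}), so is the
vector field $P^{-1}h^*_\lambda dP$. Consider
\[
Y=\{(t,\lambda,z):z^2=P(t,\lambda)\},\qquad
j:U^\circ\to Y,\quad j(x)=\big(\pi(x),0,J(x)\sqrt{1-sr}\big).
\]
The map $j$ is equivariant if $W$ acts on $z$ by the determinant.

We claim that near each $j(x)$ the space $Y$ is smooth, $\lambda$ is a submersion, $j$ is a local
biholomorphism onto the fibre $\lambda=0$, and the $h_\lambda$ lift to a holomorphic family of
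non-degenerate metrics on the fibres. This is clear if $x$ is on no mirror. If $x$ is on one mirror,
then in suitable local coordinates $\pi$ is $(x_1,x')\mapsto(x_1^2,x')$, and $P(\cdot,0)$ is a unit
times $x_1^2$. So there are functions $v^2,\dots,v^n$ of $t$ such that $(P,v,\lambda)$ are
coordinates on $M\times\C$. Then $(z,v,\lambda)$ are coordinates on $Y$, and $(z,v)\circ j$ are
coordinates near $x$. The components
\[
h_\lambda^*(dz,dz)=\frac{h_\lambda^*(dP,dP)}{4P},\qquad
h_\lambda^*(dz,dv^a)=z\,\frac{h_\lambda^*(dP,dv^a)}{2P},\qquad h_\lambda^*(dv^a,dv^b)
\]
are holomorphic. At $\lambda=0$ they are those of $k_s^*$ on $V$, which is non-degenerate. This proves
the claim. By continuity the lifted metrics have constant curvature $\sigma$.

\emph{Step 2: linear coordinates.} On the fibres of $Y$ consider the linear system
\begin{equation}\label{obata}
\nabla^{h_\lambda}d\phi+\sigma\phi\,h_\lambda=0 .
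\end{equation}
It is completely integrable, because $h_\lambda$ has constant curvature $\sigma$. Thus a local
solution is determined by the values of $(\phi,d\phi)$ along a transversal to the fibres, and these
values are arbitrary. The solutions therefore form a locally constant subsheaf of
$j^{-1}\mathcal O_Y$, whose stalks are free $\C\{\lambda\}$-modules of rank $n+1$. This sheaf is
constant, since $U^\circ$ is simply connected.

Let $\mathcal S$ be its space of global sections, on which $W$ acts. Setting $\lambda=0$ maps
$\mathcal S$ equivariantly onto the space of solutions of (\ref{obata}) for $k_s$ on $U^\circ$, and the
latter contains $V^*$. Choose a linear lift $V^*\to\mathcal S$ and average it over $W$. We obtain an
equivariant lift $x^a\mapsto X^a$.

By (\ref{obata}) the functions $h_\lambda^*(dX^a,dX^b)+\sigma X^aX^b$ depend on $\lambda$ only. They
define a $W$-invariant bilinear form on $V^*$, so they equal $c(\lambda)\delta^{ab}$, and $c(0)=1$.
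After dividing $X$ by $\sqrt c$ we have
\[
h_\lambda^*(dX^a,dX^b)=\delta^{ab}-\sigma X^aX^b .
\]
Hence $\Phi:=\pi\circ X$ satisfies (\ref{push}). It is $W$-invariant, and in particular it is even in
$z$ at the points of the mirrors. So it defines a holomorphic germ on $M\times\C$ at each point of
$\pi(U^\circ)\times\{0\}$. These germs fit together, and $\Phi_0=\mathrm{id}$.

\emph{Step 3: extension to the origin.} Write $\Phi=\sum_m\varphi_m(t)\lambda^m$. Each $\varphi_m$ is
holomorphic on $\pi(U^\circ)$, so it extends across the codimension two complement to $\pi(U)$. Choose
$x_0\in U$ on no mirror. For small $\varepsilon$ the compact set
\[
\{x+\tau x_0:\ |x|\leq\varepsilon,\ |\tau|=1\}
\]
lies in $U^\circ$, and on it Cauchy's estimates give $|\varphi_m\circ\pi|\leq c_1c_2^m$. By the maximum
principle in $\tau$, the same bound holds for $|x|\leq\varepsilon$. So the series converges near the
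origin of $M\times\C$, and (\ref{push}) holds there by continuity.

\emph{Step 4: uniqueness.} Suppose two solutions differ by $\lambda^m\xi(t)+O(\lambda^{m+1})$, with
$m\geq1$. The terms of order $m$ in (\ref{push}) give $\mathrm{Lie}_\xi k_s^*=0$. Off the mirrors,
$\xi$ lifts to a $W$-invariant Killing field of $k_s$. On a connected open subset of $U$ the Killing
fields are spanned by the rotations and the fields $\sqrt{1-sr}\,\partial/\partial x^a$. They form the
representation $\Lambda^2V\oplus V$, which has no non-zero invariants. Hence $\xi=0$.
\end{proof}

Put $\gamma(\lambda)=\Phi_\lambda(0)$ and $F(\lambda)=d\Phi_\lambda(0)$. Evaluating (\ref{push}) at $t=0$
shows that $(\gamma,F)$ is an object of the following kind, with $C=\tih^*(0)$. We call it \emph{the
framed curve of} $\tih$.

\begin{defn}
A framed curve of type $(s,\ts)$ is a pair of holomorphic germs $\gamma:(\C,0)\to(M,0)$ and
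$F:(\C,0)\to(GL_n(\C),\Id)$ such that
\begin{equation}\label{frame}
k_\sigma^*(\gamma(\lambda))=\lambda\,F(\lambda)\,C\,F(\lambda)^T
\end{equation}
for some constant invertible symmetric matrix $C$.
\end{defn}

Framed curves are easily listed. For any germ $\gamma$ through $0$, the matrix
$S(\lambda):=\lambda^{-1}k_\sigma^*(\gamma(\lambda))$ is holomorphic, because $k^*_\sigma(0)=0$.

\begin{lem}\label{list}
The matrix $S(0)$ is invertible if and only if $\dot\gamma^1(0)\neq0$. In that case the framed curves
$(\gamma,F)$ are given by
\[
C=S(0),\qquad F=(SC^{-1})^{1/2}\exp(C\omega),
\]
where $\omega(\lambda)$ is any germ of skew-symmetric matrix with $\omega(0)=0$. The germ $\omega$ is
determined by $F$.
\end{lem}

\begin{proof}
Since $\Delta$ has weighted degree $nd_1$, each of its monomials other than $(t^1)^n$ has more than
$n$ factors. By (\ref{shift}) the coefficient of $(t^1)^n$ is $\det(\tg^{ij})$. Hence
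$\det S(0)=\det(\tg^{ij})\,\dot\gamma^1(0)^n$.

Equation (\ref{frame}) forces $C=S(0)$. The square root $F_0=(SC^{-1})^{1/2}$, defined by the binomial
series, satisfies $F_0^T=C^{-1}F_0C$, so $F_0CF_0^T=S$. Thus (\ref{frame}) says that $O=F_0^{-1}F$
satisfies $OCO^T=C$. As $O(0)=\Id$, this means that $C^{-1}\log O$ is skew-symmetric.
\end{proof}

\section{The pencil determined by a framed curve}\label{recon}

We now reverse the construction. The orbit space serves as a model of $h_\lambda$ near $\lambda=0$, a
smooth space form serves near $\lambda=\infty$, and the framed curve glues the two. Recovering a
geometric structure from such a gluing by Liouville's theorem is Penrose's method \cite{Pen}; it was
applied to Veronese webs by Zakharevich \cite{Z}.

\begin{thm}\label{twistor}
Every framed curve of type $(s,\ts)$ is the framed curve of exactly one $\tih\in\cP(s,\ts)$.
\end{thm}

\begin{proof}
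Let $(\gamma,F)$ be given. Take any $\delta>0$ such that $\gamma$, $F$ and $F^{-1}$ are holomorphic on a
neighbourhood of $|\lambda|\leq\delta$.

\emph{Step 1: the gluing.} For $\lambda\in\mathbb P^1\setminus\{0\}$ let $m_\lambda$ be the metric near
$0\in\C^n$ with inverse
\[
m_\lambda^{ab}=C^{ab}-(\ts+s/\lambda)\,y^ay^b .
\]
It has constant curvature $\ts+s/\lambda$. For $\lambda$ near the circle $|\lambda|=\delta$, the tensors
$\lambda m_\lambda^*$ at $0$ and $k_\sigma^*$ at $\gamma(\lambda)$ are non-degenerate and have the same
curvature $\sigma$. By (\ref{frame}) and Cartan's theorem there is a unique germ $\Psi_\lambda$ which
carries the first to the second and has the form
\[
\Psi_\lambda(y)=\gamma(\lambda)+F(\lambda)\big(y+Z(y,\lambda)\big),\qquad Z=O(|y|^2).
\]
The map $Z$ is holomorphic on the product of a ball and an annulus containing the circle.

Let $\mathcal A$ be the Banach algebra of series $\sum_{m\in\mathbb Z}a_m\lambda^m$ with
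$\sum|a_m|\delta^m<\infty$. Let $\Pi$ be the projection onto the subalgebra $\mathcal A_-$ of series
with only the terms $m\leq0$. By Cauchy's estimates, $\psi\mapsto Z(\psi,\lambda)$ is a holomorphic map
from a neighbourhood of $0$ in $\mathcal A^n$ to $\mathcal A^n$, vanishing to second order. By the
inverse function theorem, for small $t\in\C^n$ the equation
\begin{equation}\label{RH}
\psi+\Pi Z(\psi,\lambda)=t,\qquad \psi\in\mathcal A_-^n,
\end{equation}
has a unique small solution $\psi=\psi_\lambda(t)$. It is holomorphic in $t$, and $\psi=t+O(|t|^2)$. On
the circle define
\begin{equation}\label{Phi}
\Phi_\lambda(t):=\Psi_\lambda(\psi_\lambda(t))=\gamma+F\big(t+(1-\Pi)Z(\psi,\lambda)\big).
\end{equation}
Then $\psi$ extends holomorphically to $\delta<|\lambda|\leq\infty$, and $\Phi$ to $|\lambda|<\delta$.
Both are continuous up to the circle, as are their $t$-derivatives. Moreover
\begin{equation}\label{jets}
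\Phi_0=\mathrm{id},\qquad \Phi_\lambda(0)=\gamma(\lambda),\qquad d\Phi_\lambda(0)=F(\lambda),\qquad
d\psi_\lambda(0)=\Id .
\end{equation}
By compactness, $d\Phi_\lambda$ and $d\psi_\lambda$ are invertible on a neighbourhood of $t=0$ which is
independent of $\lambda$.

\emph{Step 2: existence.} On this neighbourhood let $H_\lambda^*$ be the pull-back of $k_\sigma^*$ by
$\Phi_\lambda$ when $|\lambda|\leq\delta$, and the pull-back of $\lambda m_\lambda^*$ by $\psi_\lambda$
when $|\lambda|\geq\delta$. By (\ref{Phi}) the definitions agree on the circle. So, by Morera's theorem,
the components of $H_\lambda^*$ are entire in $\lambda$. The same holds for the forms
$\Gamma_{H_\lambda}(t^i,t^j)$, since Lemma \ref{gamma} rules out poles inside the circle.

Let $\tih$ be the pull-back of $m_\infty$ by $\psi_\infty$. It is regular at $0$ and has curvature
$\ts$. As $\lambda\to\infty$ we have $\lambda^{-1}H_\lambda^*\to\tih^*$ and
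$\lambda^{-1}\Gamma_{H_\lambda}\to\Gamma_{\tih}$, while $H_0^*=k_s^*$. Liouville's theorem gives
\[
H_\lambda^*=k_s^*+\lambda\tih^*,\qquad \Gamma_{H_\lambda}=\Gamma_{k_s}+\lambda\Gamma_{\tih}.
\]
By construction $H_\lambda$ has curvature $\sigma$, so $\tih\in\cP(s,\ts)$. The map $\Phi$ is the one in
Proposition \ref{normal}, and by (\ref{jets}) the framed curve of $\tih$ is $(\gamma,F)$.

\emph{Step 3: uniqueness.} Let $\tih'\in\cP(s,\ts)$ have framed curve $(\gamma,F)$, and let $\Phi'$ be
given by Proposition \ref{normal}. Take $\delta$ so small that $\Phi'$ is holomorphic near
$\{0\}\times\{|\lambda|\leq\delta\}$. For $\delta/2\leq|\lambda|\leq\infty$, the tensor
$\tih'^*+\lambda^{-1}k_s^*$ equals $C$ at the origin and has curvature $\ts+s/\lambda$. By Cartan's
theorem it is carried to $m_\lambda^*$ by a germ $\psi'_\lambda(t)=t+O(|t|^2)$, holomorphic in
$(t,\lambda)$.

Near the circle, $\Phi'_\lambda$ and $\Psi_\lambda\circ\psi'_\lambda$ are isometries with the same
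$1$-jet at $0$, so they coincide. That is,
\[
\psi'+Z(\psi',\lambda)=F^{-1}(\Phi'_\lambda(t)-\gamma).
\]
The right-hand side is holomorphic for $|\lambda|\leq\delta$ and equals $t$ at $\lambda=0$. Applying
$\Pi$, we see that for small $t$ the series $\psi'$ is the small solution of (\ref{RH}). Hence
$\tih'$, which is the pull-back of $m_\infty$ by $\psi'_\infty$, is the metric constructed in Step 2.
One $\delta$ can be used for any two candidates $\tih'$, so they are equal.
\end{proof}

Conformal rescaling leaves the operator $K$ unchanged, and so does the construction of Theorem
\ref{closed}. Up to a change of coordinates this is true of every solution. The proof is a homotopy
argument of the kind used by Arnold \cite{Arn} and Lyashko \cite{Ly} for functions and vector fields
near a discriminant.

\begin{prop}\label{mult}
For each $\tih\in\cP(s,\ts)$ there is a germ of biholomorphism $\chi$ of $(M,0)$ which carries
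$L=k_s^*\tih$ to $K=g^*\tg$. It carries $\tih$ to a metric which is invariant for the Frobenius
product of $M$.
\end{prop}

\begin{proof}
For $\tau\in\C$ let $\Phi^\tau(t,\lambda)=(1-\tau)\Phi_\lambda(t)+\tau(t+\lambda e)$. Let $T$ be the set of
$\tau$ for which the first component of $\partial_\lambda\Phi^\tau(0,0)$ is non-zero. By Lemma
\ref{list} it contains $0$ and $1$. It omits at most one point of $\C$, so it is connected.

Fix $\tau_0\in T$, and let $\mathcal O$ be the ring of germs in $(t,\lambda,\tau)$ at $(0,0,\tau_0)$.
Consider the module $\mathcal N=\mathcal O^n/g^*(\Phi^\tau)\mathcal O^n$. By Lemma \ref{list} with
$s=\ts=0$, the matrix $g^*(\Phi^{\tau_0}(0,\lambda))$ is $\lambda$ times an invertible matrix. Hence
$\mathcal N/(t,\tau-\tau_0)\mathcal N=\C^n$, and this space is spanned by the columns
$\partial\Phi^\tau/\partial t^i$. By the preparation theorem these columns generate $\mathcal N$ over the
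germs in $(t,\tau)$. In particular
\[
\partial_\tau\Phi^\tau=\sum_i\xi^i(t,\tau)\,\frac{\partial\Phi^\tau}{\partial t^i}
+g^*(\Phi^\tau)\,\theta,\qquad\theta\in\mathcal O^n .
\]
Setting $t=0$ and $\lambda=0$ gives $\xi(0,\tau)=0$. By (\ref{trace}) and Lemma \ref{gamma},
$g^*d\Delta$ is divisible by $\Delta$. So $\partial_\tau-\xi$ preserves the ideal generated by
$\Delta\circ\Phi^\tau$. Its flow identifies the hypersurface germs $\{\Delta\circ\Phi^\tau=0\}$, for
$\tau$ near $\tau_0$, by maps of the form $(t,\lambda)\mapsto(\chi(t),\lambda)$. As $T$ is connected, the
germs for $\tau=0$ and $\tau=1$ are identified by such a map.

By (\ref{push}) and (\ref{shift}) these two germs are $\det(L+\lambda)=0$ and $\det(K+\lambda)=0$. Since
$L(0)=K(0)=0$, the operators $L(t)$ and $K(\chi(t))$ have the same spectrum for small $t$. At a generic
point the eigenvalues $u_i$ are therefore distinct and form a coordinate system. An operator with
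vanishing Nijenhuis tensor has each $du_i$ as an eigencovector with eigenvalue $u_i$ \cite{BKM1}. So
both operators equal $\mathrm{diag}(u_1,\dots,u_n)$ in these coordinates, and $\chi$ carries $L$ to $K$.

Finally, $K$ is self-adjoint for the image of $\tih$, and at a generic point every multiplication
operator is a polynomial in $K$.
\end{proof}

\section{The curved Saito construction revisited}\label{final}

We can now state the classification, and locate in it the pencils of Section \ref{explicit} and of
\cite{DS}.

\begin{thm}\label{main}
Let $W$ be a finite irreducible Coxeter group of rank $n\geq2$, and let $(s,\ts)\in\C^2$.
\begin{enumerate}
\item Passing to the framed curve gives a bijection between $\cP(s,\ts)$ and the set of pairs of
holomorphic germs
\[
\gamma:(\C,0)\to(\C^n,0),\qquad \omega:(\C,0)\to(\mathfrak{so}_n(\C),0),\qquad\dot\gamma^1(0)\neq0 .
\]
\item For every $\tih\in\cP(s,\ts)$, the operator $k_s^*\tih$ is isomorphic to the operator $g^*\tg$
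of the Saito pencil.
\item The pencil of Theorem \ref{closed}, written in coordinates in which $h=k_s$, corresponds to
$\gamma=(\lambda,0,\dots,0)$ and $\omega=0$.
\item Let $n\geq3$. If $(\Omega^2g,\Omega^2\tg)$ is a pencil of type $(s,\ts)$ on a connected open
subset of $M$, then $\Omega^{-1}=ar+c$ for constants $a,c$, as in \cite{DS}, and $(s,\ts)=(4ac,0)$. If
$\ts\neq0$ and $\tih\in\cP(0,\ts)$, then no conformal factor which is holomorphic and non-zero at
$0\in M$ turns $(g,\tih)$ into a flat pencil.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{twistor} together with Lemma \ref{list}, and part (2) is Proposition
\ref{mult}.

For (3), by (\ref{shift}) the coordinates $y$ in (\ref{X}) may be defined by $\pi(y)=t+\lambda e$. Then
$X$ is holomorphic in $(y,\lambda)$ near the origin and is $W$-equivariant. So
$\Theta_\lambda(t):=\pi(X)$ is holomorphic, and it carries $h_\lambda^*$ to $k_\sigma^*$. From (\ref{B}) and
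(\ref{X}) we find $X=(1-\sigma r/4)y+O(|t|^2)$, whence
\[
\Theta_\lambda(t)=\lambda e+t-\tfrac14d_1\sigma\lambda\,r\,e+O(|t|^2).
\]
Use $\Theta_0$ as the change of coordinates. Then $\Phi_\lambda=\Theta_\lambda\circ\Theta_0^{-1}$, so
$\gamma=\lambda e$ and $F=\Id-\frac14d_1\sigma\lambda\,e\otimes dr$. For this curve $C=\tg^*$ and
$S=\tg^*-d_1^2\sigma\lambda\,e\otimes e$. From $g^*dr=2E$ and (\ref{shift}) we get $\tg^*dr=2d_1e$. Since
$dr(e)=0$,
\[
SC^{-1}=\Id-\tfrac12d_1\sigma\lambda\,e\otimes dr=F^2 ,
\]
and so $\omega=0$.

For (4), recall that when $n\geq3$ the metric $\phi^{-2}dy\cdot dy$ has constant curvature if and only if
$\phi=a\,y\cdot y+b\cdot y+c$, and that the curvature is then $4ac-b\cdot b$. Applied to $\tg$, this shows
that $\Omega^{-1}$ is a polynomial in $t$, hence an invariant polynomial in $x$. Applied to $g$, it shows
that this polynomial has degree at most two. So $\Omega^{-1}=ar+c$, and the curvatures are $4ac$ and
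$-a^2\tg^*(dr,dr)=0$. In the same way, if $\Omega$ is holomorphic and non-zero at $0\in M$ and $\Omega^2g$
is flat, then $\Omega^{-1}=ar+c$ with $c\neq0$ and $ac=0$. Thus $\Omega$ is constant, and $\Omega^2\tih$ is
not flat.
\end{proof}

\medskip

\noindent{\bf Example:} Let $W$ be the dihedral group of order $2m$, with $m\geq3$. Put
$z_\pm=x^1\pm ix^2$, and take the invariants $u=(z_+^m+z_-^m)/2m$ and $r=z_+z_-$. In the coordinates
$(u,r)$,
\[
g^*=\begin{pmatrix}r^{m-1}&2mu\\2mu&4r\end{pmatrix},\quad \tg=\frac{du\,dr}{m},\quad q=\frac{ur}{2m},\quad
A=\frac{m+1}{m}\begin{pmatrix}u&r^{m-1}/4\\ r&u\end{pmatrix}.
\]
With $\kappa=\ts(m+1)/m$, formula (\ref{B}) becomes
\[
\Xi=4+sr-\ts ur+\frac{\ts^2r^{m+2}}{16m^2},\qquad
B=\frac1\Xi\begin{pmatrix}4&\kappa r^m/4\\ \kappa r^2&4\end{pmatrix}.
\]
Here the curvature of $\tih$ can be checked directly. In the coordinates
$v_1=u+\ts r^{m+1}/(16m)$ and $v_2=\kappa u/4-1/r$,
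\[
\tih=\frac{(4\,du+\frac14\kappa r^mdr)(4\,dr+\kappa r^2du)}{m\,\Xi^2}
=\frac{16\,dv_1\,dv_2}{m\,(s+\ts v_1/m-4v_2)^2},
\]
and the last metric has curvature $\ts$.

\medskip

Each pencil in Theorem \ref{main} defines a compatible pair of Poisson brackets of
Mokhov--Ferapontov type \cite{M2}. The classification is one of germs at the origin. The pencils of
Theorem \ref{closed} extend rationally to the whole orbit space, but we have not determined which other
framed curves give pencils with this property.

\end{document}
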